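\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{proposition}{\bf Proposition}
\newtheorem{remark}{\sc Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\begin{center}
{\bf A Short Proof of the Main Theorem of the\\
Janashia--Lagvilava Spectral Factorization Method}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip+0.8cm {\bf {\em Abstract}---The unitary matrix functions on which
the Janashia--Lagvilava method rests are obtained as explicit products of
degree-one factors, with no system of equations to solve. Their convergence
is deduced from Jensen's inequality and convexity.}

\vskip+0.2cm {\bf {\em Index Terms}---Matrix spectral factorization,
paraunitary matrices, Schur algorithm.}

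\vskip+1cm

\section{Introduction}

Matrix spectral factorization is a basic operation of prediction, filtering
and control. The method of Janashia, Lagvilava and Ephremidze \cite{JLE}
performs it for every density that has a spectral factor. It depends on one
theorem in two parts. Part (a) constructs a unitary polynomial matrix of a
special form which makes a given triangular matrix analytic. Part (b) says
that these unitary matrices converge when the triangular ones do.

In \cite{JLE}, part (a) is proved by setting up a system of boundary
conditions, showing that its solutions have constant inner products, and
solving it by means of Hankel and Toeplitz matrices. The matrix of solutions
is then shown to have a constant nonzero determinant. The system has since
been derived more naturally \cite{ESa}, and the argument has been
streamlined and extended (see \cite{EL}, \cite{ESp}, \cite{WEGV}). To our
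knowledge, all these versions retain the system. Part (b) is proved in
\cite{JLE} from the compactness of Hankel operators and the uniqueness of
spectral factors.

The present paper proves both parts in full without any of these tools. For
(a), we shift the one non-analytic row so that it becomes a polynomial, and
then multiply it by $N$ unitary factors of degree one, each chosen so that
the row remains a polynomial. Unitarity, the determinant and the degrees can
all be read off from the product (see Sect.~5). For (b), the weak limits lie
in a convex set which, by Jensen's inequality, consists of unitary matrix
functions. Such a set has at most one point (see the Appendix). Neither the
existence nor the uniqueness of matrix spectral factors is assumed.

The ingredients are classical. The step in Sect.~5 is that of the
generalized Schur algorithm (see \cite{KS}), known as layer stripping in
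$SU(2)$ nonlinear Fourier analysis (see \cite{Ts}, \cite{NSYL}). Its factors
are the Blaschke--Potapov factors familiar from filter banks \cite{V};
related factors are used in \cite{E} to factorize polynomial densities. The
extremal role of the determinant at the origin goes back to \cite{WM},
\cite{HL}. Controlling a limit of spectral factors by their determinants is
the idea of the continuity theorems in \cite{B}, \cite{EJL2}, and we claim no
novelty for it or for the use of weak limits. Our contribution is the
observation that the Schur step, started from the shifted row, yields the
matrix of \cite{JLE} with all its properties at once, together with the
short convexity proof of (b).

\section{Formulation of the Problem}

Let $S$ be an $r\times r$ matrix function on the unit circle $\T$, positive
definite almost everywhere, with
\begin{equation}\label{PW}
S\in L_1,\qquad \log\det S\in L_1 .
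\end{equation}
A {\em spectral factor} of $S$ is an $r\times r$ matrix function $S^+\in H_2$
whose determinant is outer and for which $S=S^+(S^+)^*$ a.e.\ on $\T$. It is
called {\em canonical} if $S^+(0)$ is positive definite. The problem is to
construct approximations that converge in $L_2$ to a spectral factor. The
method of \cite{JLE} reduces it to the triangular matrices of Sect.~4, and
this reduction is recalled in Sect.~6.

\section{Notation and Conventions}

We write $\int g$ for the mean of $g$ over $\T$ and $c_k(g)$ for its $k$th
Fourier coefficient. Functions in the Hardy spaces $H_p$ are identified with
their boundary values. Thus $H_2$ consists of those $g\in L_2$ with $c_k(g)=0$
for $k<0$, and then $g(0)=c_0(g)$. The linear spans of the powers $t^k$ with
$|k|\le N$, $\;0\le k\le N$, $\;-N\le k\le0$ and $k\ge0$ are denoted by
$\cP_N$, $\cP_N^+$, $\cP_N^-$ and $\cP^+$, respectively. The orthogonal
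projection of $L_2$ onto $\cP_N$ is $P_N$. All this applies entrywise to
rows and matrices.

For a matrix $A$, the symbol $\|A\|$ denotes the operator norm,
$(A)_{m\times m}$ is the upper-left submatrix, and $A>0$ means that $A$ is
positive definite. For matrix functions,
$\|A\|_2^2=\int\operatorname{tr}A^*A$. Hence $\|U\|_2^2=m$ for every
$m\times m$ unitary matrix function $U$. The class of those with
$\det U=1$ a.e.\ is $\mathcal{SU}_m$.

We use Jensen's inequality (see \cite[Ch.~II, \S4]{G}): if $g\in H_p$, $p>0$,
and $g(0)\ne0$, then $\log|g|\in L_1$ and
\begin{equation}\label{J}
\log|g(0)|\le\int\log|g| .
\end{equation}
Equality holds exactly when $g$ is {\em outer}. The outer functions in $H_2$
with $g(0)>0$ form the class $\mathcal{O}_2^0$.

Two elementary facts will also be needed. First,
\begin{equation}\label{conc}
\det\tfrac12(A+B)\ge\sqrt{\det A\,\det B}\qquad\text{for } A>0,\ B>0,
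\end{equation}
as one sees by applying $(1+\lambda)/2\ge\sqrt\lambda$ to the eigenvalues of
$A^{-1/2}BA^{-1/2}$. Second, if $A_n\to A$ in $L_2$ and unitary matrix
functions $U_n$ tend to $U$ in $L_2$, then dominated convergence gives
\begin{equation}\label{prod}
\|A_nU_n-AU\|_2\le\|A_n-A\|_2+\|A(U_n-U)\|_2\to0 .
\end{equation}

\section{Mathematical Background of the Method}

Let $m\ge2$. We consider $m\times m$ matrix functions of the two forms
\begin{equation}\label{F}
F=\begin{pmatrix}1&\cdots&0&0\\
\vdots&\ddots&\vdots&\vdots\\
0&\cdots&1&0\\
\zeta_1&\cdots&\zeta_{m-1}&f\end{pmatrix}
\end{equation}
and
\begin{equation}\label{U}
U=\begin{pmatrix}u_{11}&\cdots&u_{1m}\\
\vdots&&\vdots\\
u_{m-1,1}&\cdots&u_{m-1,m}\\[1mm]
\overline{u_{m1}}&\cdots&\overline{u_{mm}}\end{pmatrix},
\qquad u_{ij}\in H_\infty .
\end{equation}
Note that $\det F=f$, and that multiplication by $F$ from the left changes
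only the last row of a matrix. The next two statements are Theorems 1 and 2
of \cite{JLE}.

\begin{theorem}
Let $F$ have the form \eqref{F} with $\zeta_j\in L_2$ and
$f\in\mathcal{O}_2^0$. Then $FF^*$ has exactly one canonical spectral factor
$F_c^+$, and there is exactly one $U_F\in\mathcal{SU}_m$ of the form
\eqref{U} such that $FU_F=F_c^+$.
\end{theorem}

\begin{theorem}
{\bf (a)} Let $N\ge1$, and let $F$ have the form \eqref{F} with
$\zeta_j\in\cP_N$, $f\in\cP_N^+$ and $f(0)>0$. Then one can explicitly
construct $U\in\mathcal{SU}_m$ of the form \eqref{U} such that
\begin{equation}\label{a}
u_{ij}\in\cP_N^+,\qquad FU\in\cP^+,\qquad (FU)(0)>0 .
\end{equation}

{\bf (b)} Let $F$ be as in Theorem $1$. Let $F^{(n)}$ be any sequence of
matrix functions as in {\rm (a)}, of arbitrary degrees, with
$\|F^{(n)}-F\|_2\to0$, and let $U^{(n)}$ be corresponding matrix functions
with the properties listed in {\rm (a)}. Then $U^{(n)}\to U_F$ in $L_2$,
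hence in measure, and
$$\|F^{(n)}U^{(n)}-F_c^+\|_2\to0 .$$
\end{theorem}

In (a), the polynomial $f$ may have zeros inside or on the circle. Part (a)
is proved in the next section. Part (b) and Theorem 1 are proved together in
the Appendix.

\section{A Constructive Proof of Theorem 2 {\bf (a)}}

Put $D(t)=\diag(t^N,\ldots,t^N,1)$. The last row of $FD$ is
$$
a_0=(t^N\zeta_1,\ldots,t^N\zeta_{m-1},f)\in\cP^+,\qquad a_0(0)\ne0 .
$$
Given a row $a_k\in\cP^+$ with $a_k(0)\ne0$, define a rank-one orthogonal
projection $Q_k$, a matrix function $B_k$ and the next row by
\begin{equation}\label{rec}
Q_k=\frac{a_k(0)^*a_k(0)}{a_k(0)a_k(0)^*},\qquad
B_k(t)=Q_k+t^{-1}(I-Q_k),\qquad a_{k+1}=a_kB_k .
\end{equation}
Since $a_k(0)(I-Q_k)=0$, no negative power of $t$ appears in $a_{k+1}$, so
$a_{k+1}\in\cP^+$. Since $B_kQ_k=Q_k$, we have $a_{k+1}(0)Q_k=a_k(0)\ne0$.
The recursion can therefore be continued. After $N$ steps, let
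\begin{equation}\label{V}
V=D\,B_0B_1\cdots B_{N-1}.
\end{equation}
This matrix function has the following three properties.

(i) Each $B_k$ is unitary on $\T$ with determinant $t^{-(m-1)}$, and $D$ is
unitary with determinant $t^{N(m-1)}$. Hence $V\in\mathcal{SU}_m$.

(ii) The product $B_0\cdots B_{N-1}$ belongs to $\cP_N^-$, and $D$ multiplies
its first $m-1$ rows by $t^N$. Hence $V$ has the form \eqref{U} with
$u_{ij}\in\cP_N^+$.

(iii) The first $m-1$ rows of $FV$ are those of $V$, and its last row is
$a_0B_0\cdots B_{N-1}=a_N$. Hence $FV\in\cP^+$.

Finally, let $A=(FV)(0)$. Since $\det(FV)=f$, we have $\det A=f(0)>0$. The
constant matrix $A^{-1}\sqrt{AA^*}$ is thus unitary with determinant $1$, and
\begin{equation}\label{norm}
U=V\,A^{-1}\sqrt{AA^*}
\end{equation}
inherits (i)--(iii). It also satisfies $(FU)(0)=\sqrt{AA^*}>0$. \qed

\begin{remark}\rm
The matrix \eqref{norm} coincides with the one computed in \cite{JLE}.
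Indeed, let $U$ and $U'$ both satisfy (a). The Laurent polynomial
$U^*U'=(FU)^{-1}(FU')$ has no pole at the origin, because $f(0)\neq0$. By
symmetry the same holds for its adjoint, so it is a constant unitary matrix.
It equals $I$ by the uniqueness of the polar decomposition of $(FU')(0)$.
\end{remark}

\begin{remark}\rm
Each $a_k$ has degree at most $2N$, and multiplying a constant row by $Q_k$
takes $O(m)$ operations. So \eqref{rec} takes $O(mN^2)$ operations in all,
and expanding \eqref{V} takes $O(m^2N^2)$. One $m\times m$ polar
decomposition is needed for \eqref{norm}. Rounding errors are not studied
here.
\end{remark}

\section{Description of the Method}

For completeness we show, following \cite{JLE} and \cite{EJL1}, how the two
theorems solve the problem of Sect.~2.

Let $S=LL^*$ be the pointwise Cholesky factorization, where $L$ is lower
triangular with positive diagonal entries $l_1,\ldots,l_r$. By \eqref{PW},
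$L\in L_2$ and $\sum\log l_j\in L_1$. As $\log l_j\le l_j$, each $\log l_j$
is integrable. Hence
$$
f_j(z)=\exp\left(\frac1{2\pi}\int_0^{2\pi}
\frac{e^{i\theta}+z}{e^{i\theta}-z}\log l_j(e^{i\theta})\,d\theta\right)
$$
belongs to $\mathcal{O}_2^0$, and $|f_j|=l_j$ on $\T$. Multiplying the $j$th
column of $L$ by $f_j/l_j$ gives a lower triangular $M_1\in L_2$ with diagonal
$f_1,\ldots,f_r$ and $M_1M_1^*=S$.

For $m=2,\ldots,r$, let $G_m$ be the matrix \eqref{F} that has the same last
row as $(M_{m-1})_{m\times m}$, and put
\begin{equation}\label{M}
M_m=M_{m-1}\diag(U_{G_m},I_{r-m}).
\end{equation}
The $m$th column of $M_{m-1}$ is still that of $M_1$. So the last diagonal
entry of $G_m$ is $f_m$, and Theorem 1 applies.

\begin{proposition}
$M_r$ is a spectral factor of $S$.
\end{proposition}

\begin{proof}
We have $(M_1)_{1\times1}=f_1\in H_2$. Suppose that
$(M_{m-1})_{(m-1)\times(m-1)}\in H_2$. The first $m-1$ rows of
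$(M_m)_{m\times m}$ are the product of this matrix and the first $m-1$ rows
of $U_{G_m}$, which are in $H_\infty$. Its last row is that of
$G_mU_{G_m}\in H_2$. By induction, $M_r\in H_2$. Moreover, $M_rM_r^*=S$, and
$\det M_r=f_1\cdots f_r$ is outer.
\end{proof}

Now choose positive integers $N_2,\ldots,N_r$ and put $\hat M_1=M_1$. Form
$\hat G_m$ from $\hat M_{m-1}$ as above. Define $\hat M_m$ as in \eqref{M},
using the matrix \eqref{norm} for $P_{N_m}\hat G_m$ in place of $U_{G_m}$.

\begin{proposition}
$\|\hat M_r-M_r\|_2\to0$ as $\min(N_2,\ldots,N_r)\to\infty$.
\end{proposition}

\begin{proof}
If $\hat M_{m-1}\to M_{m-1}$ in $L_2$, then
$$
\|P_{N_m}\hat G_m-G_m\|_2\le\|\hat M_{m-1}-M_{m-1}\|_2
+\|P_{N_m}G_m-G_m\|_2\to0 .
$$
Theorem 2 (b) and \eqref{prod} give $\hat M_m\to M_m$, and the claim follows
by induction.
\end{proof}

\section{An Example}

Take $m=2$, $N=1$, $\zeta_1=t^{-1}$ and $f=1$. Then $a_0=(1,1)$, and one step
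of \eqref{rec} gives
$$
Q_0=\frac12\begin{pmatrix}1&1\\1&1\end{pmatrix},\quad
V=\frac12\begin{pmatrix}t+1&t-1\\1-t^{-1}&1+t^{-1}\end{pmatrix},\quad
A=\begin{pmatrix}1/2&-1/2\\1&1\end{pmatrix}.
$$
By \eqref{norm},
$$
U=\frac1{\sqrt2}\begin{pmatrix}1&t\\-t^{-1}&1\end{pmatrix},\qquad
FU=\frac1{\sqrt2}\begin{pmatrix}1&t\\0&2\end{pmatrix}.
$$
The last matrix is the canonical spectral factor of
$FF^*=\left(\begin{smallmatrix}1&t\\t^{-1}&2\end{smallmatrix}\right)$.

\section{Conclusion}

The unitary matrices of the Janashia--Lagvilava method are given by the
product \eqref{V}, up to a constant factor. Their algebraic properties are
evident from this formula, and their convergence requires nothing deeper
than Jensen's inequality and weak compactness in a Hilbert space.

\section{Appendix}

{\bf Convergence properties.} Here we prove Theorem 1 and Theorem 2 (b). Fix
$F$ as in Theorem 1. Let $\cK$ be the set of measurable $m\times m$ matrix
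functions $W$ such that
\begin{equation}\label{K}
\|W(t)\|\le1\ \text{a.e.},\quad FW\in H_2,\quad (FW)(0)>0,\quad
\det\big((FW)(0)\big)\ge f(0).
\end{equation}

\begin{lemma}
Every element of $\cK$ is unitary, and $\cK$ has at most one element.
\end{lemma}

\begin{proof}
Let $W\in\cK$. All rows of $FW$ but the last are bounded, so
$g=\det(FW)=f\det W$ belongs to $H_2$, and $g(0)\ge f(0)$. Since $f$ is outer,
\eqref{J} gives
$$
\log f(0)\le\log g(0)\le\int\log|g|=\log f(0)+\int\log|\det W| .
$$
Thus $\int\log|\det W|\ge0$. The singular values of $W$ are at most $1$, so
they all equal $1$ a.e., which means that $W$ is unitary.

If $W_1,W_2\in\cK$, then $\frac12(W_1+W_2)\in\cK$ by \eqref{conc}. All three
are unitary, and the parallelogram law gives
$\|W_1-W_2\|_2^2=2m+2m-4m=0$.
\end{proof}

Let $F^{(n)}$ and $U^{(n)}$ be as in Theorem 2 (b), and write
$f^{(n)}=\det F^{(n)}$. Such sequences exist, since one may take
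$F^{(n)}=P_nF$. The sequence $U^{(n)}$ is bounded in $L_2$, so each of its
subsequences has a weakly convergent subsequence. Let $W$ be the limit of
one of these. We check that $W\in\cK$.

The condition $\|W(t)\|\le1$ a.e.\ holds because it defines a closed convex,
hence weakly closed, subset of $L_2$. Next,
$\|(F^{(n)}-F)U^{(n)}\|_2\to0$, and $X\mapsto c_k(FX)$ is a bounded linear map
on $L_2$. Therefore, along the subsequence,
$$
c_k\big(F^{(n)}U^{(n)}\big)\to c_k(FW)\qquad\text{for every }k .
$$
Taking $k<0$ shows that $FW\in H_2$. Taking $k=0$ shows that $(FW)(0)$ is a
limit of positive definite matrices with determinants $f^{(n)}(0)\to f(0)>0$.
It is thus positive definite with determinant $f(0)$, and $W\in\cK$.

By Lemma 1, $\cK$ consists of a single unitary matrix function, which we call
$U_F$. So the whole sequence $U^{(n)}$ converges weakly to $U_F$. Since
$\|U^{(n)}\|_2^2=m=\|U_F\|_2^2$, it converges in norm, and
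$F^{(n)}U^{(n)}\to FU_F$ in $L_2$ by \eqref{prod}. The form \eqref{U} and the
equation $\det U^{(n)}=1$ pass to the limit, because $H_2$ is closed, the
entries are bounded by $1$, and a subsequence converges a.e. Hence
$\det(FU_F)=f$ is outer, and by \eqref{K} the matrix function $F_c^+:=FU_F$ is
a canonical spectral factor of $FF^*$.

It remains to prove uniqueness. Let $\Phi$ be any canonical spectral factor of
$FF^*$. Then $F^{-1}\Phi$ is unitary. Also $\det\Phi$ is outer with modulus
$|f|$ on $\T$, so $\det\Phi(0)=f(0)$. Thus $F^{-1}\Phi\in\cK$, which gives
$\Phi=F_c^+$. Since $F$ is invertible a.e., the equation $FU_F=F_c^+$
determines $U_F$. Theorem 1 and Theorem 2 (b) are proved. \qed

\begin{thebibliography}{99}

\bibitem{B} S. Barclay, ``Continuity of the spectral factorization
mapping,'' {\em J. London Math. Soc.}, vol.~70, pp.~763--779, 2004.

\bibitem{E} L. Ephremidze, ``An elementary proof of the polynomial matrix
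spectral factorization theorem,'' arXiv:1011.3777.

\bibitem{EJL1} L. Ephremidze, G. Janashia, and E. Lagvilava, ``An analytic
proof of the matrix spectral factorization theorem,'' arXiv:0710.3937.

\bibitem{EJL2} L. Ephremidze, G. Janashia, and E. Lagvilava, ``On approximate
spectral factorization of matrix functions,'' {\em J. Fourier Anal. Appl.},
vol.~17, pp.~976--990, 2011.

\bibitem{EL} L. Ephremidze and E. Lagvilava, ``On compact wavelet matrices of
rank $m$ and of order and degree $N$,'' arXiv:1109.3809.

\bibitem{ESa} L. Ephremidze and A. Saatashvili, ``A simple derivation of the
key equation in Janashia--Lagvilava method,'' {\em Trans. A. Razmadze Math.
Inst.}, vol.~175, no.~1, 2021.

\bibitem{ESp} L. Ephremidze and I. Spitkovsky, ``Random generator of
orthogonal matrices in finite fields,'' arXiv:2305.08167.

\bibitem{G} J. B. Garnett, {\em Bounded Analytic Functions}, Academic Press,
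1981.

\bibitem{HL} H. Helson and D. Lowdenslager, ``Prediction theory and Fourier
series in several variables,'' {\em Acta Math.}, vol.~99, pp.~165--202, 1958.

\bibitem{JLE} G. Janashia, E. Lagvilava, and L. Ephremidze, ``A new method of
matrix spectral factorization,'' {\em IEEE Trans. Inform. Theory}, vol.~57,
pp.~2318--2326, 2011; arXiv:0909.5361. Theorem numbers refer to the 2009
preprint.

\bibitem{KS} T. Kailath and A. H. Sayed, ``Displacement structure: theory and
applications,'' {\em SIAM Review}, vol.~37, pp.~297--386, 1995.

\bibitem{NSYL} H. Ni, R. Sarkar, L. Ying, and L. Lin, ``Inverse nonlinear
fast Fourier transform on SU(2) with applications to quantum signal
processing,'' arXiv:2505.12615.

\bibitem{Ts} Y.-J. Tsai, {\em SU(2) Nonlinear Fourier Transform}, Ph.D.
thesis, UCLA, 2005.

\bibitem{V} P. P. Vaidyanathan, {\em Multirate Systems and Filter Banks},
Prentice Hall, 1993.

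\bibitem{WEGV} Y. Wang, L. Ephremidze, R. Garc\'{\i}a Reyes, and
P. Valdes-Sosa, ``Exponential speedup of the Janashia--Lagvilava matrix
spectral factorization algorithm,'' arXiv:2503.02553.

\bibitem{WM} N. Wiener and P. Masani, ``The prediction theory of multivariate
stochastic processes, I,'' {\em Acta Math.}, vol.~98, pp.~111--150, 1957.

\end{thebibliography}

\end{document}
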